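\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}'}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\begin{center}
{\bf Poisson deformations and formal arrangements}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{center}
{\bf \S 1. Introduction}
\end{center}

Let $X$ be a conical symplectic variety of dimension $2n$. This means that $X$ is an affine variety with symplectic singularities, that its coordinate ring is positively graded, and that its symplectic form is homogeneous. Throughout, $\pi: Y \to X$ is a projective crepant resolution. We write $V = H^2(Y,\C)$ and $r = \dim V$. The universal Poisson deformation $\cY$ of $Y$ has base $V$. That of $X$ has base $V/W$ for a finite group $W$, and we denote its pull-back to $V$ by $\cX$. There is a $\C^*$-equivariant diagram
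$$
\begin{CD}
\cY @>{\Pi}>> \cX \\
@VVV @VVV \\
V @= V
\end{CD}
$$
in which $\cX$ is an affine cone and $\Pi$ is a projective crepant resolution, birational on every fibre. The {\em discriminant} $\cD \subset V$ consists of those $t$ for which $\cY_t$ is not affine.

Namikawa [Na] proved that $\cD$ is the union of a finite set $\cA$ of rational hyperplanes, and that the chambers of $\cA$ are the $W$-translates of the ample cones of the projective crepant resolutions of $X$. Apart from the symmetry under $W$, his theorem does not say how the hyperplanes lie with respect to one another. In this article we sharpen it by showing that every linear relation among them comes from codimension two. We prove this over the integers, in the form of a presentation of $H_2(Y,\Z)$.

An intersection of members of $\cA$ is called a {\em flat}. As $\cY \to V$ is a $C^{\infty}$-fibre bundle, the groups $H_2(\cY_t,\Z)$, $H_2(\cY,\Z)$ and $H_2(Y,\Z)$ can be identified. For $H \in \cA$, let
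$$L_H \subset H_2(Y,\Z)$$
be generated by the rational curves in the fibres $\cY_t$, where $t$ lies on $H$ and on no other member of $\cA$. For a flat $\Lambda$ of codimension two, put
$$R_{\Lambda} = \mathrm{Ker}\Big[\bigoplus_{H \supset \Lambda} L_H \to H_2(Y,\Z)\Big].$$

{\bf Main Theorem}:
\vspace{0.15cm}

(i) {\em Each $L_H$ has rank one and its annihilator in $V$ is $H$. The subgroups $L_H$ generate $H_2(Y,\Z)$.}

(ii) {\em The sequence
$$\bigoplus_{\mathrm{Codim}\, \Lambda = 2} R_{\Lambda} \longrightarrow \bigoplus_{H \in \cA} L_H \longrightarrow H_2(Y,\Z) \longrightarrow 0$$
is exact.}

(iii) {\em The arrangement $\cA$ is formal: if $\alpha_H \in V^*$ is an equation of $H$, then every linear relation among the $\alpha_H$ is a sum of relations with three terms.}
\vspace{0.2cm}

It follows that, when $r \geq 3$, the discriminant of one general {\em three-parameter} Poisson deformation determines $b_2(Y)$ and the whole arrangement $\cA$. We also obtain a lower bound for the number of crepant resolutions (Corollary 7). In (iii) one cannot replace ``formal'' by ``free'' or ``$K(\pi,1)$'', and the conclusion fails for affine symplectic varieties which are not conical (Example 10).
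\vspace{0.2cm}

{\bf Example}. For the $A_{m-1}$-surface singularity, $H_2(Y,\Z)$ is the root lattice and the groups $L_H$ are spanned by the roots $e_i - e_j$. Here (ii) says that the relations
$$(e_i - e_j) + (e_j - e_k) = e_i - e_k$$
present the root lattice.

Now take the four planes
$$x = 0, \quad y = 0, \quad z = 0, \quad x + y + z = 0$$
in $\C^3$. Their equations satisfy a relation, but any three are independent. By (iii), this rational arrangement is not the discriminant of any $Y$, of any dimension. The same holds for any $m > r \geq 3$ hyperplanes in general position in $\C^r$. (END of EXAMPLE)
\vspace{0.2cm}

Formal arrangements were introduced by Falk and Randell [F-R]. Free arrangements are formal [Yu], and so are $K(\pi,1)$-arrangements [F-R]; see [MMR] for an account. Statement (iii) was known in various cases where $\cA$ has been computed. It holds for Weyl arrangements and their restrictions. For hypertoric varieties it goes back to Tutte's theory of circuits [Tu] (cf. [B-B]), and for hyperpolygon spaces see [GMRS]. Arrangements attached to quotient singularities are studied in [Be] and [BST]. We know of no earlier result of this kind for an arbitrary $Y$. Curve classes orthogonal to the walls also appear in enumerative geometry, as K\"ahler roots [Ok].

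The proof uses rational curves on the total space $\cY$. A rational curve which cannot be broken deforms along a hyperplane of $V$; this idea is familiar from compact hyperk\"ahler manifolds ([Ra], [A-V]). The new point is a connectedness statement which compares the different ways of breaking one curve (Lemma 2 and Proposition 4). To pass from deformation classes of curves to homology, we use the $\C^*$-action and a grafting argument on rationally connected manifolds. Credits for the latter are given before Proposition 5.
\vspace{0.2cm}

\begin{center}
{\bf \S 2. Proof of Main theorem}
\end{center}

A {\em rational curve} is always irreducible and complete, and a {\em stable map} always has genus zero. For a quasi-projective variety $P$, let $G(P)$ be the abelian group generated by the rational curves on $P$, with the following relations: two stable maps in one connected component of the moduli space have equivalent image cycles. There is a class map
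$$\cl: G(P) \to H_2(P,\Z).$$
For a Zariski open set $\Omega \subset V$ we denote by $\cY_{\Omega}$ its inverse image. Let $V^{(k)}$ be the complement of the flats of codimension $> k$, and put $\cY^{(2)} = \cY_{V^{(2)}}$. We shall prove that both maps
$$G(\cY^{(2)}) \longrightarrow G(\cY) \longrightarrow H_2(Y,\Z)$$
are isomorphisms.

Put $d = \dim \cY = 2n + r$ and $S = \cY \times_{\cX} \cY$. We use four known facts.
\vspace{0.2cm}

(A) The symplectic form of $\cY_t$ has cohomology class $t$. Hence $(t, B) = 0$ for every complete curve $B \subset \cY_t$ (cf. [Na, \S 2]).

(B) A projective symplectic resolution is semismall [Ka, Lemma 2.11]. Hence every fibre of $S \to V$ has dimension $2n$.

(C) The fibres of a resolution of a variety with canonical singularities are rationally chain connected [H-M]. This applies to $\cX$.

(D) Let a germ be defined by $b$ equations in a smooth germ of dimension $a$. Then its irreducible components have dimension $\geq a-b$. Any two of them are joined by a chain of components in which consecutive members meet in dimension $\geq a-b-1$ [Gr, XIII, Th\'eor\`eme 2.1].
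\vspace{0.2cm}

Fix $\Omega$, a very ample line bundle on $\cY$ and an integer $e > 0$. Let $M$ be the coarse moduli space of unmarked stable maps of degree $e$ to $\cY_{\Omega}$, and let $\partial \subset M$ be the closed set where the domain is reducible. Let $M_2$ be the corresponding space with two marked points $x_1, x_2$. Since $\cX$ is affine, $\Pi$ contracts every connected complete curve. So $M$ and $M_2$ are projective over the part of $\cX$ above $\Omega$, and evaluation at the marked points is a morphism $\ev: M_2 \to S$.

Near a map $f$, the scheme $\mathrm{Hom}(\PP^1,\cY)$ is defined by $h^1(f^*\Theta_{\cY})$ equations in a smooth germ of dimension $h^0(f^*\Theta_{\cY})$ (cf. [Ko, II.1]). As $K_{\cY}$ is trivial, $h^0 - h^1 = d$. We apply (D) and divide by $PGL_2$ to obtain:
\vspace{0.2cm}

(E) The irreducible components of $M$ through a point $f \notin \partial$ have dimension $\geq d-3$. Any two are joined by a chain of components through $f$ in which consecutive members meet in dimension $\geq d-4$ at $f$.
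\vspace{0.2cm}

Let $N \subset M$ be an irreducible closed set which is not contained in $\partial$. Forgetting marked points is flat on the level of stacks, so the inverse image of $N$ in $M_2$ is irreducible of dimension $\dim N + 2$. We choose a projective resolution $\tilde N$ of this inverse image.
\vspace{0.2cm}

{\bf Lemma 1}. {\em There are an effective $\Q$-divisor $D$ on $\tilde N$ and a dense open set $O \subset \tilde N$ with the following properties.}

(a) {\em The support of $D$ maps onto $N \cap \partial$.}

(b) {\em $D$ is nef on every fibre of $\ev$.}

(c) {\em $D$ is big on every irreducible closed subvariety which meets $O$ and lies in a fibre of $\ev$.}

{\em In particular, if $\dim \ev(\tilde N) < \dim N + 2$, then $N$ meets $\partial$.}
\vspace{0.2cm}

{\em Proof}. Let $\psi_i$ be the cotangent line at $x_i$. It is a line bundle on the moduli stack and a $\Q$-line bundle on $M_2$. The line bundle $\mathcal{O}(x_1)$ maps the universal curve to a $\PP^1$-bundle. In each fibre this map is an isomorphism on the component containing $x_1$, and it contracts the other components. The images $\bar x_1, \bar x_2$ of the marked points are disjoint sections. Thus the complement of $\bar x_2$ is the total space of $\psi_1^{-1}$, and the normal bundle of $\bar x_2$ is $\psi_1$.

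The differential of the contraction at $x_2$ is therefore a section of $\psi_1 \otimes \psi_2$ (cf. [L-P]). Let $D$ be its divisor. The section vanishes exactly when $x_1$ and $x_2$ lie on different components. In that case, by stability, both sides of a node separating them have positive degree. Conversely, every map in $\partial$ can be marked in this way. This proves (a).

Now fix the image of $x_1$ and choose local coordinates on $\cY$ centred at that point. Expand the stable map at $x_1$ along the fibres of $\psi_1^{-1}$. The Taylor coefficients of order $k$ are sections of $\psi_1^{k}$. Consider an irreducible complete curve in a fibre of $\ev$. If its general member is nonconstant on the component of $x_1$, then some coefficient is nonzero, and $\psi_1$ has degree $\geq 0$. Otherwise, after a finite base change, that component gives a family of stable pointed rational curves. Then $\psi_1$ is pulled back from some $\overline{M}_{0,k}$, where it is nef. The same holds for $\psi_2$, and (b) follows.

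Let $O$ be the set where the marked domain is smooth and the resolution is an isomorphism. A map of degree $e$ from $\PP^1$ is determined by its $2e$-jet at a point. So, on the intersection of $O$ with a fibre of $\ev$, the Taylor coefficients define a quasi-finite map to a weighted projective space. Hence $\psi_1$ is big on the subvarieties in (c), and so is $D \equiv \psi_1 + \psi_2$. The last assertion follows by applying (c) to a general fibre. Q.E.D.
\vspace{0.2cm}

{\bf Lemma 2}. {\em Let $D_1$ be a connected component of $D$ such that
$$\dim \ev(D_1) \leq \dim \tilde N - 2.$$
Then $\ev(D_1) = \ev(\tilde N)$ and $D_1 = D$.}
\vspace{0.2cm}

{\em Proof}. Let $\tilde N \to Z$ be the Stein factorization of $\tilde N \to \ev(\tilde N)$, and put $b = \dim \ev(D_1)$. The inverse image of a general linear section of $Z$ of codimension $b$ is smooth of dimension $\geq 2$. It meets $D_1$ in a nonempty complete divisor, which lies over a finite subset of $Z$. Take a component meeting $D_1$ and cut it by general very ample divisors, down to a smooth irreducible surface $T$. By generality, $T$ meets $O$, and its image in $Z$ is a point only if $b = \dim Z$.

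Let $\Gamma$ be the part of $D|_T$ supported on $D_1$. It is nonzero, effective and contracted in $Z$. It is disjoint from the rest of $D|_T$, so Lemma 1 (b) gives
$$\Gamma^2 = D \cdot \Gamma \geq 0.$$
If the image of $T$ were a surface, we would have $\Gamma^2 < 0$. Suppose that the image is a curve. By Zariski's lemma, $\Gamma^2 = 0$ and $\Gamma$ is a positive combination of full fibres of the Stein factorization of $T \to Z$. But $D$ has positive degree on a general fibre by Lemma 1 (c), so $D \cdot \Gamma > 0$, a contradiction.

Hence $b = \dim Z$, which is the first assertion. In particular $\dim Z \leq \dim \tilde N - 2$. Every connected component of $D$ now satisfies the hypothesis, and so dominates $Z$. Each of them meets $T$, because $T$ is a general complete intersection surface in a general fibre of $\tilde N \to Z$. The effective divisor $D|_T$ is nef and big, so it is connected by the Hodge index theorem. Thus $D$ is connected. Q.E.D.
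\vspace{0.2cm}

{\bf Lemma 3}. {\em The group $G(\cY_{\Omega})$ is generated by the cycles of stable maps $f$ of the following kind: for some $H \in \cA$, the map $f$ lies over a point of $H \cap \Omega \cap V^{(1)}$, and its class annihilates $H$.}
\vspace{0.2cm}

{\em Proof}. Let $B \subset \cY_{\Omega}$ be a rational curve, and let $N$ be an irreducible component of $M$ containing its normalization. If $N$ meets $\partial$, then $B$ is equivalent to a sum of curves of smaller degree, and we use induction. If not, then $\dim \ev(\tilde N) \geq d-1$ by Lemma 1 and (E). By (B), the image of $N$ in $V$ has dimension $\geq r-1$. This image lies in $\cD$, so it is dense in some $H \in \cA$. By (A), a general member of $N$ is of the required kind. Q.E.D.
\vspace{0.2cm}

{\bf Proposition 4}. {\em The map $G(\cY^{(2)}) \to G(\cY)$ is an isomorphism.}
\vspace{0.2cm}

{\em Proof}. It is surjective by Lemma 3. We construct a left inverse $c$. That is, we assign $c(B) \in G(\cY^{(2)})$ to each rational curve $B \subset \cY$, and extend additively to cycles. We require that $c(B) = [B]$ when $B \subset \cY^{(2)}$, and that $c$ be locally constant on the spaces of stable maps.

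Suppose that this has been done in degrees $< e$. Take $\Omega = V$, and let $M^{\circ} \subset M$ be the open set lying over $V^{(2)}$. Then $c$ is already defined on $\partial \cup M^{\circ}$, and the two definitions agree on $\partial \cap M^{\circ}$. It is locally constant on $M^{\circ}$ by the definition of $G(\cY^{(2)})$. It is locally constant on $\partial$ by induction, because $\partial$ is the image of the proper morphism which glues two one-pointed stable maps of smaller degree. Let $S' \subset S$ be the part over $V - V^{(2)}$. By (B),
\begin{equation}
\dim S' \leq d-3.
\end{equation}

{\em Step 1. Every irreducible component $N$ of $M$ meets $\partial \cup M^{\circ}$, and $c$ takes a single value $c(N)$ on the intersection.}

We may assume that $N \not\subset \partial$. Then $\dim \tilde N \geq d-1$. By (1), Lemma 2 applies to any connected component of $D$ which $\ev$ maps into $S'$. Note also that $c$ is constant on each connected component of $D$.

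Suppose that $N$ meets $M^{\circ}$. Then $c$ is constant on the irreducible set $N \cap M^{\circ}$. Since $\ev(\tilde N) \not\subset S'$, Lemma 2 shows that each connected component of $D$ has a point over $M^{\circ}$. So $c$ takes the same value on $N \cap \partial$.

Suppose that $N$ does not meet $M^{\circ}$. Then $\ev(\tilde N) \subset S'$. The divisor $D$ is nonempty by Lemma 1 and connected by Lemma 2. This finishes Step 1.

{\em Step 2. If two components $N$ and $N'$ meet, then $c(N) = c(N')$.}

It suffices to find a common point in $\partial \cup M^{\circ}$. Suppose that $f \in N \cap N'$ is not in $\partial$. By (E), we may assume that $N \cap N'$ has an irreducible component $N''$ through $f$ of dimension $\geq d-4$. If $N''$ does not meet $M^{\circ}$, then
$$\dim \ev(\tilde N'') \leq d-3 < \dim N'' + 2,$$
and $N''$ meets $\partial$ by Lemma 1. This finishes Step 2.

Thus $c$ extends to a locally constant function on $M$. For a rational curve $B$ of degree $e$, let $c(B)$ be its value at the normalization of $B$. It remains to consider a $k$-fold cover $\PP^1 \to B'$ with $k \geq 2$. Such a cover deforms, among covers of $B'$, to one with reducible domain. So the value of the function there is $k\,c(B')$, as required. This completes the induction. Q.E.D.
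\vspace{0.2cm}

We next compare $G$ with homology, first on a rationally connected manifold. We claim no novelty for this step. The surjectivity in the next proposition is the integral Hodge conjecture for one-cycles, proved in [H-W] (see also [T-X]), and the stable topology of spaces of rational curves is treated in [St]. The method is to correct a smooth map by grafting many small rational curves. It comes from the work of Taubes and Donaldson [Do], and was developed in [Go] and [DGX]. We give a proof of the exact statement which we need.
\vspace{0.2cm}

{\bf Proposition 5}. {\em If $P$ is a smooth projective rationally connected variety, then $\cl: G(P) \to H_2(P,\Z)$ is an isomorphism.}
\vspace{0.2cm}

{\em Proof}. We may assume $\dim P > 0$. We recall some standard facts (cf. [Ko, II.7, IV.3]). A very free rational curve passes through every point of $P$. Any rational curve, with suitable very free curves attached, can be smoothed to a very free curve. Two very free curves can be moved until they meet, and then smoothed to a very free curve. Hence every element of $G(P)$ has the form $[u_0] - [u_1]$ for two holomorphic maps $u_i: \PP^1 \to P$. Moreover $P$ is simply connected, so $\pi_2(P) = H_2(P,\Z)$. It is therefore enough to prove two things: homotopic holomorphic maps $u_0, u_1$ are equal in $G(P)$, and the class of every smooth map $\PP^1 \to P$ lies in the image of $\cl$.

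{\em Step 1. Local models.} Let $\varphi$ be a very free map with $\varphi(0) = x$. Its deformations which fix $\varphi(0)$ have derivatives at $0$ filling an open subset of $T_xP$. Moreover, evaluation at $0$ is a submersion near $\varphi$, so it has local holomorphic sections. By compactness we find connected open sets $U_j \subset P$ in the classical topology, holomorphic maps
$$\Phi_j: U_j \times \PP^1 \to P, \qquad \Phi_j(x,0) = x \qquad (1 \leq j \leq m),$$
and smooth functions $\rho_j: P \to [0,1]$ with compact support in $U_j$, such that the vectors $\rho_j(x)\, \partial_{\xi}\Phi_j(x,\xi)|_{\xi = 0}$ span $T_xP$ for every $x$. Let $\beta_j \in G(P)$ be the class of $\Phi_j(x,\cdot)$. It does not depend on $x$.

Fix a metric on $P$. For $x$ near $y$, put $A_j(\xi)(x) = \Phi_j(x,\rho_j(y)\xi)$, read as $x$ when $\rho_j(y) = 0$. For $w \in \C^m$ and $\chi \in [0,1]^m$, define
\begin{multline*}
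E(x,y,w,\chi) = A_m(\chi_m w_m) \circ \cdots \circ A_1(\chi_1 w_1) \\
\circ A_m((1-\chi_m)w_m) \circ \cdots \circ A_1((1-\chi_1)w_1)(x).
\end{multline*}
For some $\epsilon > 0$, this map is smooth on the compact set $\mathrm{dist}(x,y) \leq \epsilon$, $|w| \leq \epsilon$. It is holomorphic in $(x,w)$, and $d_wE$ has a smooth complex linear right inverse $J$. At $w = 0$ we have $E = x$, and $d_wE$ does not depend on $\chi$. Hence
\begin{equation}
\partial_{\chi}E = O(|w|^2), \qquad \partial_w\partial_{\chi}E = O(|w|).
\end{equation}
When $\chi$ is the $j$-th unit vector, $w_j$ occurs only in the last map applied. In that case $w_j$ need not be small, and may even have a pole.

{\em Step 2. The equation.} Choose a smooth homotopy $u_s$ from $u_0$ to $u_1$ such that all $u_s$ are holomorphic on a fixed neighbourhood of $\infty$. (First shrink a disc around $\infty$ linearly to its centre, and then use maps which are constant on that disc.) Choose also a smooth family $v_s$ of maps which are constant on a fixed neighbourhood of $\infty$, with $\mathrm{dist}(u_s,v_s) \leq \epsilon/2$. Let $Q \subset \C$ be a closed square such that the closure of its complement lies in both neighbourhoods.

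Divide $Q$ into squares $Q_{\nu}$ of side $\delta$, and put $\kappa = 1/(10m)$. In each $Q_{\nu}$ choose points $p_{\nu 1}, \dots, p_{\nu m}$ which are centres of disjoint discs of radius $3\kappa\delta$ inside $Q_{\nu}$. We say that $p = p_{\nu j}$ has type $j$, and write $\Delta_p$ for the disc of radius $\kappa\delta$ around $p$. Let $\chi_j(z) \in [0,1]$ be a smooth function with gradient $O(1/\delta)$ which equals $1$ on the discs $\Delta_p$ of type $j$ and vanishes outside their doubles. For $\tau \in [0,1]$, put $\zeta_{\tau}(z) = z + \tau\chi_j(z)(p - z)$ on the double of a disc $\Delta_p$ of type $j$, and $\zeta_{\tau}(z) = z$ elsewhere.

Let the parameter $(s,\tau)$ run along the polygonal path
$$(0,0) \to (0,1) \to (1,1) \to (1,0),$$
and put $x(z) = u_s(\zeta_{\tau}(z))$ and $y(z) = v_s(\zeta_1(z))$. The first derivatives of $x$ and $y$ are bounded independently of $\delta$, and $\mathrm{dist}(x,y) \leq \epsilon$ for small $\delta$. On each $\Delta_p$ and outside $Q$, the map $x$ is holomorphic, while $y$ and $\chi$ are constant.

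We look for a holomorphic map of the form
$$f(z) = E(x(z),y(z),w(z),\chi(z)).$$
By the chain rule, it suffices to solve
$$\frac{\partial w}{\partial \bar z} + a(z,w) = 0, \qquad a(z,w) := J\,\frac{\partial}{\partial \bar z}E(x(z),y(z),w,\chi(z)),$$
where $w$ is held fixed in the definition of $a$. The function $a$ vanishes on the discs $\Delta_p$ and outside $Q$. By (2),
\begin{equation}
|a| \leq C(1 + |w|^2/\delta), \qquad |d_w a| \leq C(1 + |w|/\delta).
\end{equation}
Here and below, $C$ does not depend on $\delta$, $s$ or $\tau$.

{\em Step 3. The solution.} For a continuous function $h: Q \to \C^m$, put
$$(Kh)_j(z) = \frac{1}{\pi}\sum_{\nu}\int_{Q_{\nu}} h_j(\eta)\Big(\frac{1}{z-\eta} - \frac{1}{z-p_{\nu j}}\Big)\,dA(\eta).$$
Away from the points $p_{\nu j}$, this function is locally in $W^{1,q}$ for all finite $q$, and $\partial(Kh)/\partial\bar z = h$. For $k \geq 2$ there are $O(k)$ squares at distance about $k\delta$ from $z$, and each contributes $O(\delta\|h\|_{\infty}/k^2)$. If $z$ lies in no $\Delta_p$, the nearest squares contribute $O(\delta\|h\|_{\infty})$. Therefore, outside the discs $\Delta_p$,
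\begin{equation}
|Kh| \leq C\delta\log(1/\delta)\,\|h\|_{\infty}.
\end{equation}
On a disc of type $j$, the same bound holds for all coordinates except the $j$-th.

Consider the operator $h \mapsto -a(\cdot,Kh)$, with value $0$ on the discs. For small $\delta$, (3) and (4) show that it preserves the ball $\|h\|_{\infty} \leq 2C$ and has Lipschitz constant $O(\delta\log^2\delta)$ there. Fix such a $\delta$. The operator has a unique fixed point $h$ in the ball, and $h$ depends continuously on $(s,\tau)$. Put $w = Kh$.

The resulting map $f$ is holomorphic on all of $\PP^1$. Indeed, $w$ is holomorphic at $\infty$. On a disc $\Delta_p$ of type $j$, the coordinate $w_j$ has at most a simple pole and the others are holomorphic. If the constant value of $y$ on $\Delta_p$ is outside the support of $\rho_j$, then $w_j$ does not occur in $f$, and we put $b_p = 0$. Otherwise
\begin{equation}
f(z) = \Phi_j\Big(g(z),\ \frac{b_p}{z-p} + k(z)\Big),
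\end{equation}
where $b_p \in \C$ and the maps $g: \Delta_p \to U_j$ and $k: \Delta_p \to \C$ are holomorphic. These data depend continuously on $(s,\tau)$.

{\em Step 4. Conclusion.} Writing $j(p)$ for the type of $p$, put
$$I(s,\tau) = [f] - \sum_{b_p \neq 0}\beta_{j(p)} \in G(P).$$
Formula (5) describes $f$ as the restriction of $\Phi_j(g(z),\xi + k(z))$ to the curve $(z-p)\xi = b_p$ in $\Delta_p \times \PP^1$. When a nonzero $b_p$ tends to zero, this curve acquires the component $\{p\} \times \PP^1$, whose image has class $\beta_j$. Away from such points the maps $f$ converge uniformly. The class in $G(P)$ is locally constant on the set of cycles of stable maps, since the morphism from stable maps to the Chow variety is proper. It follows that $I$ is locally constant along the path.

At the two ends of the path, $x$ is holomorphic. There $h = 0$, all $b_p$ vanish, and $f$ is $u_0$ or $u_1$. Hence $[u_0] = [u_1]$.

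Finally, let $u$ be any smooth map which is constant near $\infty$. Apply Steps 2 and 3 with $u_s = v_s = u$ and $\tau = 1$. Replace $w$ by $\lambda w$ and let $\lambda$ go from $1$ to $0$. This deforms $f$ continuously to $u \circ \zeta_1$ with a sphere of class $\beta_{j(p)}$ attached at each $p$ with $b_p \neq 0$. So the homology class of $u$ is $\cl(I)$. Q.E.D.
\vspace{0.2cm}

{\bf Proposition 6}. {\em The map $\cl: G(\cY) \to H_2(\cY,\Z)$ is an isomorphism.}
\vspace{0.2cm}

{\em Proof}. Let $F$ be the fibre of $\Pi$ over the vertex of $\cX$. For $\lambda \in \C^*$ and $y \in \cY$, the point $\lambda y$ always has a limit as $\lambda \to 0$. It has a limit as $\lambda \to \infty$ exactly when $y \in F$. Let $P_0, P_1, \dots$ be the components of the fixed locus; they are smooth and projective. By [Bi], the attracting set $P_i^+$ and the repelling set $P_i^-$ are Zariski locally trivial affine space bundles over $P_i$. The fibre dimension $k_i$ of $P_i^-$ equals the codimension of $P_i^+$.

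Order the components by the weights of a linearized ample line bundle. Then the sets
$$F_i = \bigcup_{j \leq i}P_j^- \qquad \mbox{and} \qquad \bigcup_{j \geq i}P_j^+$$
are closed, $P_0^+$ is open, $F_0 = P_0$, and $k_i \geq 1$ for $i \geq 1$. When $k_i = 1$, let $\ell_i$ be the closure of one fibre of $P_i^- \to P_i$, and let $E_i$ be the closure of $P_i^+$. The divisor $E_i$ is disjoint from $F_{i-1}$, and it meets $\ell_i$ transversally in one point. So the matrix $(E_i \cdot \ell_j)$ is unitriangular, and no $E_i$ meets $P_0$.

{\em Claim. The curves in $P_0$ and the curves $\ell_i$ generate $G(\cY)$.}

We use the following consequence of stable reduction. Let $\Sigma$ be a smooth connected curve, and resolve a rational map $\Sigma \times \PP^1 \dashrightarrow F$ by blowing up points. Then the image cycles of all fibres over $\Sigma$ are equal in $G(\cY)$.

Applied to the $\C^*$-translates of a rational curve, the properness of the space of stable maps over $\cX$ shows that the curves in $F$ generate $G(\cY)$. Let $B \subset F_i$ be a rational curve which meets $P_i^-$, where $i \geq 1$. We work modulo curves in $F_{i-1}$.

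In a trivialization of $P_i^-$, write the normalization of $B$ as $(p(z),g(z))$. Here $p: \PP^1 \to P_i$ is a morphism and $g$ is a rational map to $\C^{k_i}$. For a vector $v \neq 0$, consider the family
$$(p(z),\ g(z) + sv), \qquad s \in \PP^1.$$
The proper transform of $\{s = \infty\}$ maps into $F_{i-1}$. An exceptional curve over a point $(s_0,z_0)$ maps either into $F_{i-1}$ or into the closure of the fibre of $P_i^-$ over $p(z_0)$. Comparing $s = 0$ with $s = \infty$, we are reduced to curves $B$ in the closure of one fibre $\C^{k_i}$.

If $k_i \geq 2$, use the same family again, with $v$ not an asymptotic direction of the affine curve $B \cap \C^{k_i}$. The translates of this curve leave every compact set as $s \to \infty$. So the whole fibre at $s = \infty$ maps into $F_{i-1}$. The exceptional curves at $s = 0$ lie over poles of $g$, and they also map into $F_{i-1}$. Thus $B$ is zero modulo curves in $F_{i-1}$.

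If $k_i = 1$, then $B$ is the closure of a fibre. Move this fibre along curves in trivializing open subsets of $P_i$. Exceptional curves occur only at infinity, and they map into $F_{i-1}$. So $B$ equals $\ell_i$ modulo curves in $F_{i-1}$. The claim follows by induction on $i$.

The projection $P_0^+ \to P_0$ is a rational map from $\cY$ to a projective variety. It is thus a morphism outside a closed set of codimension $\geq 2$, and removing that set does not change $H_2$. This morphism is the identity on $P_0$, so $H_2(P_0,\Z) \to H_2(\cY,\Z)$ is injective. Next resolve the rational map without changing $P_0^+$. The new fibre over the vertex is rationally chain connected by (C), and it maps onto $P_0$. Hence $P_0$ is rationally connected, and Proposition 5 applies to it.

Let $\gamma \in G(\cY)$ be homologous to zero, and write it as in the Claim. Intersecting with the $E_i$ shows that no $\ell_i$ occurs. So $\gamma$ comes from an element of $G(P_0)$ which is homologous to zero on $P_0$, and $\gamma = 0$.

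Conversely, take a class in $H_2(\cY,\Z)$. After subtracting a combination of the $\ell_i$, it has intersection number zero with every $E_i$. The $E_i$ are the divisorial components of $\cY - P_0^+$. By the homology sequence of the pair $(\cY,P_0^+)$, the class comes from $H_2(P_0^+,\Z) = H_2(P_0,\Z)$, hence from $G(P_0)$. Q.E.D.
\vspace{0.2cm}

We can now collect what has been proved.
\vspace{0.2cm}

{\bf Main Theorem}. {\em The class map $G(\cY^{(2)}) \to H_2(Y,\Z)$ is an isomorphism. Moreover:}

(i) {\em Each $L_H$ has rank one and annihilator $H$, and the $L_H$ generate $H_2(Y,\Z)$.}

(ii) {\em The kernel of $\bigoplus_H L_H \to H_2(Y,\Z)$ is generated by the groups $R_{\Lambda}$.}

(iii) {\em The arrangement $\cA$ is formal.}
\vspace{0.2cm}

{\em Proof}. The first assertion is the combination of Propositions 4 and 6. For a flat $\Lambda$, let $\Omega_{\Lambda} \subset V$ be the complement of the members of $\cA$ which do not contain $\Lambda$.

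(i) By Lemma 3 for $\Omega_H$, the group $L_H$ annihilates $H$. For $t \in H$, the map $\Pi_t$ has a fibre of positive dimension, and this fibre contains a rational curve by (C). The curve has positive degree, so $L_H$ has rank one. By Lemma 3 for $\Omega = V$ and Proposition 6, the $L_H$ generate $H_2(Y,\Z)$.

(ii) Let $L$ be the quotient of $\bigoplus_H L_H$ by all the $R_{\Lambda}$. For a flat $\Lambda$ of codimension one or two, put $L_{\Lambda} = \sum_{H \supset \Lambda}L_H \subset H_2(Y,\Z)$. By the definition of $L$, there are natural maps $\iota_{\Lambda}: L_{\Lambda} \to L$, and $\iota_{\Lambda}$ extends $\iota_H$ when $H \supset \Lambda$.

The sets $\Omega_{\Lambda}$ for these flats cover $\cD \cap V^{(2)}$. If a rational curve $B$ lies over a point $t \in \Omega_{\Lambda}$, then $\cl(B) \in L_{\Lambda}$ by Lemma 3. The element $\iota_{\Lambda}(\cl(B))$ does not depend on $\Lambda$, because it can be computed with the smallest flat containing $t$. Extended additively to cycles, it is locally constant on the spaces of stable maps to $\cY^{(2)}$. We obtain homomorphisms
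$$G(\cY^{(2)}) \longrightarrow L \longrightarrow H_2(Y,\Z).$$
The first is surjective by the definition of the $L_H$, and the composite is an isomorphism. So the second is an isomorphism.

(iii) Tensor (ii) with $\C$. Every relation among the $\alpha_H$ is then a sum of relations among forms lying in a two-dimensional subspace of $V^*$. Such a relation is a sum of relations with three terms. Q.E.D.
\vspace{0.2cm}

We call $\cA$ {\em irreducible} if $V^*$ is not the direct sum of two nonzero subspaces whose union contains all the $\alpha_H$.
\vspace{0.2cm}

{\bf Corollary 7}. (a) {\em Let $r \geq 3$, and let $U \subset V$ be a general linear subspace of dimension three. Then the pair $(U,\cD \cap U)$ determines $(V,\cD)$ up to linear isomorphism. In particular it determines $b_2(Y)$ and the number of chambers.}

(b) {\em Let $r \geq 1$ and let $\cA$ be irreducible. Then $\cA$ has at least $2r-1$ members, and $X$ has at least $2 \cdot 3^{r-1}/|W|$ projective crepant resolutions.}
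\vspace{0.2cm}

{\em Proof}. (a) The subspace $U$ is transversal to all flats of codimension $\leq 3$. So the planes of $\cD \cap U$ correspond bijectively to the members of $\cA$, and the forms $\alpha_H|_U$ satisfy the same three-term relations as the $\alpha_H$. By (i) and (iii), these generators and relations present $V^*$. The number of chambers depends only on the lattice of flats, by Zaslavsky's theorem (cf. [Be]).

(b) Choose the $\alpha_H$ to be real. Let $T \subset V^*$ be a nonzero proper subspace spanned by some of them. There is a three-term relation among forms $\alpha_H \in T$ and $\alpha_{H'}, \alpha_{H''} \notin T$. Indeed, otherwise each three-term relation would involve only forms in $T$ or only forms outside $T$. The presentation of $V^*$ would then split, and $\cA$ would be reducible.

Replace $T$ by $T + \C\alpha_{H'}$. This adds at least the two hyperplanes $H'$ and $H''$ to the subarrangement of forms in $T$. Each old chamber is invariant under translation by the real annihilator of $T$, so both $H'$ and $H''$ cut it. They do not meet inside it, because $H' \cap H'' \subset H$. Thus the number of chambers is at least tripled.

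Start from one hyperplane and repeat this $r-1$ times. We find at least $2r-1$ hyperplanes and $2 \cdot 3^{r-1}$ chambers. By [Na], each chamber is a $W$-translate of the ample cone of a projective crepant resolution. Q.E.D.
\vspace{0.2cm}

For comparison, when $r \geq 2$, an irreducible arrangement of rank $r$ which is not required to be formal can have only $r+1$ hyperplanes and $2^{r+1}-2$ chambers.
\vspace{0.2cm}

{\bf Remark 8}. Our hypotheses are those of the Main Theorem of [Na]. That theorem extends to a singular $\Q$-factorial terminalization $Y$ ([Na, Remark 10]). We have not proved the corresponding extension of ours: the estimate (E) uses the smoothness of $\cY$, and we do not know whether $\cA$ is always formal in the singular case. Nor do we claim that every formal rational arrangement occurs.
\vspace{0.2cm}

\begin{center}
{\bf \S 3. Examples}
\end{center}

{\bf Example 9}. The theorem also excludes arrangements which contain the mirrors of a Weyl group of full rank. On $V = \{s \in \C^4;\ \sum s_i = 0\}$, consider the ten planes
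$$s_i = s_j \quad (1 \leq i < j \leq 4), \qquad s_i = 0 \quad (1 \leq i \leq 4).$$
This arrangement is rational and $S_4$-invariant, and it contains the arrangement of type $A_3$.

The same ten forms define an arrangement in $\C^4$. Its one-dimensional flats are spanned by vectors with entries $0$ and $1$, and none of these lies in $V$. So the three-term relations on $V$ are the same as on $\C^4$. They do not generate the relation $\sum s_i = 0$. Hence these ten planes are not the discriminant of any $Y$.
\vspace{0.2cm}

{\bf Example 10}. Let $Y$ be a smooth toric quiver variety (a hypertoric variety) attached to the complete graph on six vertices. Then $V = \{\theta \in \C^6;\ \sum\theta_i = 0\}$, and $\cA$ consists of the hyperplanes spanned by vectors $e_i - e_j$ (cf. [Nag]). In the coordinates $\theta_0,\dots,\theta_4$, these are the 31 hyperplanes
$$\sum_{i \in I}\theta_i = 0, \qquad \emptyset \neq I \subset \{0,\dots,4\}.$$
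Put $\alpha_{ij} = \theta_0 + \theta_i + \theta_j$ for $i \in \{1,2\}$ and $j \in \{3,4\}$. Any three of these four forms are independent, and
\begin{equation}
\alpha_{13} - \alpha_{14} - \alpha_{23} + \alpha_{24} = 0.
\end{equation}
As the theorem predicts, (6) is a combination of three-term relations, namely of the four relations $\alpha_{ij} = (\theta_0 + \theta_i) + \theta_j$.

Let $\Lambda$ be the flat of codimension three defined by the $\alpha_{ij}$. A form $\sum a_i\theta_i$ vanishes on $\Lambda$ exactly when $a_0 = a_1 + a_2 = a_3 + a_4$. So only these four members of $\cA$ contain $\Lambda$, and they form an arrangement which is not formal. Freeness and the $K(\pi,1)$-property both pass to such localizations and imply formality (cf. [MMR]). Therefore $\cA$ is neither free nor $K(\pi,1)$.

Finally, let $t$ be a general point of $\Lambda$. Then $\cY_t \to \cX_t$ is a projective crepant resolution of an affine symplectic variety. The germ of $\cY \to V$ at $t$ is a Poisson deformation of $\cY_t$ whose period map is a local isomorphism. Its discriminant consists of the four hyperplanes above. Thus the conical hypothesis cannot be dropped from the Main Theorem.
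\vspace{0.2cm}

\begin{center}
{\bf References}
\end{center}

[A-V] Amerik, E., Verbitsky, M.: Rational curves on hyperk\"ahler manifolds, Int. Math. Res. Not. (2015), 13009-13045

[B-B] Bayer, M., Brandt, K.: Discriminantal arrangements, fiber polytopes and formality, J. Algebraic Combin. {\bf 6} (1997), 229-246

[Be] Bellamy, G.: Counting resolutions of symplectic quotient singularities, arXiv: 1405.6925

[Bi] Bia{\l}ynicki-Birula, A.: Some theorems on actions of algebraic groups, Ann. of Math. {\bf 98} (1973), 480-497

[BST] Bellamy, G., Schedler, T., Thiel, U.: Hyperplane arrangements associated to symplectic quotient singularities, arXiv: 1702.04881

[DGX] Du, Y.-H., Guo, B., Xie, S.-Y.: Algebraic approximation and Oka maps for rationally connected fibrations, arXiv: 2609.11883

[Do] Donaldson, S.: The approximation of instantons, Geom. Funct. Anal. {\bf 3} (1993), 179-200

[F-R] Falk, M., Randell, R.: On the homotopy theory of arrangements, Adv. Stud. Pure Math. {\bf 8} (1987), 101-124

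[GMRS] Giordani, L., M\"ucksch, P., R\"ohrle, G., Schmitt, J.: Hyperpolygonal arrangements, arXiv: 2502.02274

[Go] Gournay, A.: A Runge approximation theorem for pseudo-holomorphic maps, arXiv: 1006.2005

[Gr] Grothendieck, A.: Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2), North-Holland, 1968

[H-M] Hacon, C., McKernan, J.: On Shokurov's rational connectedness conjecture, Duke Math. J. {\bf 138} (2007), 119-136

[H-W] Hu, W., Wu, P.: One-cycles on rationally connected varieties, arXiv: 2612.01264

[Ka] Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. {\bf 600} (2006), 135-156

[Ko] Koll\'ar, J.: Rational curves on algebraic varieties, Springer, 1996

[L-P] Lee, Y.-P., Pandharipande, R.: A reconstruction theorem in quantum cohomology and quantum K-theory, Amer. J. Math. {\bf 126} (2004), 1367-1379

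[MMR] M\"oller, T., M\"ucksch, P., R\"ohrle, G.: On formality and combinatorial formality for hyperplane arrangements, arXiv: 2202.09104

[Na] Namikawa, Y.: Poisson deformations and birational geometry, J. Math. Sci. Univ. Tokyo {\bf 22} (2015), 339-359

[Nag] Nagaoka, T.: The universal Poisson deformation of hypertoric varieties and some classification results, arXiv: 1810.02961

[Ok] Okounkov, A.: Enumerative geometry and geometric representation theory, arXiv: 1701.00713

[Ra] Ran, Z.: Hodge theory and deformations of maps, Compositio Math. {\bf 97} (1995), 309-328

[St] Stability for holomorphic spheres in rationally connected varieties, preprint, arXiv: 2612.51002

[T-X] Tian, Z., Xu, Z.: Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties, arXiv: 2612.03876

[Tu] Tutte, W.: A homotopy theorem for matroids, I, II, Trans. Amer. Math. Soc. {\bf 88} (1958), 144-174

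[Yu] Yuzvinsky, S.: The first two obstructions to the freeness of arrangements, Trans. Amer. Math. Soc. {\bf 335} (1993), 231-244

\end{document}
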